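# Exact Minimal-Twist OPEs in $d>2$ Holographic CFTs with Non-Minimal Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a holographic CFT, the couplings of a light scalar $\mathcal O$ to the minimal-twist multi-stress tensors $[T^m]$ depend on non-minimal bulk interactions. This dependence was known at asymptotically large spin for exchange interactions, and for a few operators in $d=4$ for quartic interactions. We compute it exactly at large $C_T$ by reducing the minimal-twist sector to conformal quantum mechanics. For $\phi W^2$ and for massive spin-two exchange, we obtain $\langle\mathcal O\mathcal O[TT]_{0,\ell}\rangle$ in closed form at every spin and in every dimension. Below a two-particle threshold, these exchanges always increase its magnitude. In the presence of $\phi W^2$, the coupling $\langle\mathcal O\mathcal O[T^3]\rangle$ depends on the purely gravitational action. Local interactions quadratic in $\phi$ reduce to one constant per minimal-twist primary, and in even $d$ every resulting OPE coefficient is an explicit finite sum. It follows that in $d=4$ all such corrections vanish at $\Delta=-1,-2,-3$, for every $m$ and every spin.

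## 1 Introduction

Near the lightcone, the OPE is organized by twist. In the stress tensor sector of a large-$C_T$ theory, the leading operators with $m$ stress tensors are those with no contracted indices, which have twist $m(d-2)$. In $d=2$ their couplings to a scalar are fixed by Virasoro symmetry. In $d>2$ they are dynamical, and one would like to know exactly which properties of a theory they measure.

Fitzpatrick and Huang [1] found that for a minimally coupled bulk scalar $\phi$, dual to an operator $\mathcal O$ of dimension $\Delta$, these couplings depend only on $\Delta$ and $C_T$. Much is now known about that case:

- The double-stress tensor coefficients are known at all spins in $d=4$ [2].
- Bootstrap methods give triple-stress tensors and results in other dimensions, including an infinite series for $m=2$ in general $d$ [3,4].
- At negative integer $\Delta$, the correlator obeys null-state equations [5–7].

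Fitzpatrick, Huang, Meltzer, Perlmutter and Simmons-Duffin [8] showed that non-minimal couplings spoil this universality. For spin-two exchange they computed the correction to $\langle\mathcal O\mathcal O[TT]_{0,\ell}\rangle$ at $\ell\gg1$, and left finite spin as an open problem. For eight-derivative quartic vertices in $d=4$, they computed the first few lowest-spin coefficients order by order. They observed that the corrections vanish at $\Delta=-1,-2,-3$. The origin of these zeros, and the effect of non-minimal couplings on the null-state equations, were posed as questions in [5,6].

We address these problems for the action
$$
S=S_{\rm grav}+\int\!\sqrt g\,\Big[\tfrac12(\nabla\phi)^2+\tfrac12\Delta(\Delta-d)\phi^2+a_W\,\phi W^2+a_V\,V_{\mu\nu}J^{\mu\nu}+\mathcal L_{\rm loc}\Big]+S_V ,\tag{1.1}
$$
written with Euclidean signs and unit AdS radius. Here $W$ is the Weyl tensor and $J^{\mu\nu}=W^{\mu\alpha\nu\beta}\nabla_\alpha\nabla_\beta\phi$. The term $S_V$ is the canonically normalized Fierz–Pauli action for a spin-two field of dimension $\Delta_V>d$. The term $\mathcal L_{\rm loc}$ is any sum of covariant vertices that are quadratic in $\phi$ and contain at least one Weyl tensor, with any number of derivatives. We work at tree level. The results are the following.

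1. The exchange corrections to $\langle\mathcal O\mathcal O[TT]_{0,\ell}\rangle$ have the closed form (3.4), (3.6). For example, at $d=\Delta=4$ the vertex $\phi W^2$ multiplies the minimally coupled answer by $1+g^2(\ell^2+3\ell+14)/32$, with $g\propto a_W$.
2. Below a two-particle threshold these corrections all have the same sign. Minimal coupling is therefore a lower bound in magnitude at every spin.
3. If $a_W\neq0$, the coupling $\langle\mathcal O\mathcal O[T^3]\rangle$ depends on the Gauss–Bonnet coefficient at fixed $C_T$, $\Delta$ and $\langle TT\mathcal O\rangle$.
4. $\mathcal L_{\rm loc}$ enters through one constant per minimal-twist primary. In even $d$, all OPE coefficients are given by the finite sums (2.11). For $d\ge4$, any finite set of even-spin coefficients with $m\ge2$ can be varied independently.
5. In even $d$, every correction from $\mathcal L_{\rm loc}$ vanishes at $\Delta=-1,\dots,-\frac d2-1$.

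The method is to probe the OPE with an AdS plane wave of arbitrary profile. The wave with constant profile is the near-lightcone limit of the black brane. That limit has been used for scalars [9], stress tensors [10] and currents [11]. A constant profile detects only the operators without derivatives, whereas a general profile detects all minimal-twist operators. It also exposes an $SL(2)$ symmetry that determines the form of the interactions.

Section 2 sets up the method. Section 3 treats exchange interactions and section 4 local interactions. We conclude in section 5. Two appendices contain the reductions of the spin-two field equations.

## 2 Plane waves and the minimal-twist sector

We write
$$h=\tfrac d2,\qquad \nu=\Delta-h,\qquad \alpha=\nu+1 .$$
As in [1,8], $\Delta$ is taken generic so that $[T^m]$ does not mix with $[\mathcal O\mathcal O]$. Special values are reached by continuation.

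### 2.1 The background

The Siklos metric
$$
ds^2=\frac{dz^2+du\,dv+d\vec y^{\,2}+z^dF(u)\,du^2}{z^2}\tag{2.1}
$$
solves Einstein's equations for any $F$. The only nonzero component of the boundary stress tensor is $\langle T_{uu}\rangle=d\,F/16\pi G$, with $G$ fixed by $C_T$. Let $a,b$ run over $(z,\vec y)$. In the frame $dx^\mu/z$, the Weyl tensor is
$$
W_{uaub}=-\tfrac12d(d-1)z^dF\,e_{ab},\qquad e_{ab}=\delta_{az}\delta_{bz}-\frac{\delta_{ab}}{d-1}.\tag{2.2}
$$
We use (2.1) only order by order in $F$, as a generating function for tree diagrams. Its behavior at large $z$ plays no role.

Each metric (2.1) is invariant under translations of $v$, and under translations, rotations and Galilean boosts of $\vec y$. The family is also mapped to itself by the scaling $(z,\vec y,v,F)\to(\lambda z,\lambda\vec y,\lambda^2v,\lambda^{2-d}F)$, and by
$$
\tilde u=f(u),\qquad(\tilde z,\tilde y)=\sqrt{f'}\,(z,y),\qquad \tilde v=v-\frac{f''}{2f'}(z^2+y^2),\qquad F=f'^{\,h+1}\tilde F,\tag{2.3}
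$$
where $f$ is a Möbius map. Thus $F$ is an $SL(2)$ primary of weight $h+1$.

Covariance under the boost $(u,v)\to(\lambda u,v/\lambda)$ gives a counting rule: in a tensor built locally from the metric, a term of degree $m$ in $F$ carries at least $2m$ lower $u$ indices. Any gravitational field equation is therefore linear in $F$, so (2.1) solves it. Likewise $W^2=0$, so $\phi=V=0$ is consistent. This is the known universality of these waves [12].

At large $C_T$, expectation values of multi-stress tensors factorize. On (2.1) any contraction of indices gives zero, so only minimal-twist operators survive. Their all-$u$ components are the $SL(2)$ primary polynomials $\mathcal P$ in $F,F',F'',\dots$. A primary with $m$ factors and $j$ derivatives has spin $\ell=2m+j$ and weight $w=m(h+1)+j$.

Place the two scalars at the origin and at $(u,v,\vec y)=(1,v,0)$. Only $\partial_u$ descendants contribute, so the OPE takes the collinear form
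$$
v^\Delta\langle\mathcal O\mathcal O\rangle=1+\sum_{\mathcal P}C_{\mathcal P}\,v^{m(h-1)}\int_0^1\!dt\,\frac{[t(1-t)]^{w-1}}{B(w,w)}\,\mathcal P(t).\tag{2.4}
$$
The $C_{\mathcal P}$ are the OPE coefficients we want. Converting them to unit-normalized operators involves only $C_T$.

To extract them from the term of degree $m$, replace $F(t_1)\cdots F(t_m)$ by a symmetric, translation-invariant, homogeneous polynomial $\pi$ of degree $j$. This removes all total derivatives and all primaries with a different number of derivatives. What remains is $\sum C_{\mathcal P}\mathcal P[\pi]$. Such polynomials are dual to the primaries, so every $C_{\mathcal P}$ is determined. We use $\pi=1$ for $F^m$, with coefficient $C_{T^m}$. For $[TT]_{0,\ell}$ we use $\pi=(t_1-t_2)^{\ell-4}$, normalize $\mathcal P[\pi]=1$, and call the coefficient $C_\ell$.

For comparison with the literature, a heavy scalar state has $F=-f_0/4u^{h+1}$, where $f_0$ is the mass parameter of [8]. The heavy-light block coefficients are then
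$$
p_{T^m}=\Big(-\frac{f_0}4\Big)^mC_{T^m},\qquad p_{\ell=4+2k}=\frac{f_0^2}{16}\,\frac{(h+1)_k^2}{4^kk!\,(d+k+\frac32)_k}\,C_\ell .\tag{2.5}
$$
The $k$-dependent factor comes from expanding $[x^2/(1-x)]^{h+1}$ in $SL(2)$ blocks.

### 2.2 Reduction to quantum mechanics

Set
$$\phi=z^he^{-pv}\,\big[u^{1-h}e^{-py^2/u}\big]\,\chi(u,\rho),\qquad\rho=pz^2 .$$
The Klein–Gordon equation on (2.1) becomes
$$
(\partial_u+H_\nu+U)\chi=0,\qquad H_\nu=-\partial_\rho\,\rho\,\partial_\rho+\frac{\nu^2}{4\rho},\tag{2.6}
$$
with $U=p^{1-h}F\rho^h$. The same equation results if the bracket is replaced by 1. Real lightcone momentum corresponds to imaginary $p$. Each order in $F$ is a pure power of $p$ at fixed $\rho$, so we may take $p>0$.

Sections 3 and 4 show that the interactions in (1.1) change this problem in two ways. They add channels, whose indices we write as $\nu+2\delta$, with $\delta=0$ for $\phi$ itself. They also change the potential to
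$$
U=\sum_{\mathcal P}b_{\mathcal P}\,p^{-m(h-1)}\,\mathcal P(u)\,\rho^{w-1},\tag{2.7}
$$
where the $b_{\mathcal P}$ are constant matrices in channel space. We solve this general problem first.

The heat kernel of $H_\nu$ with the normalizable falloff $\rho^{\nu/2}$ is
$$K^\nu_t(\rho,\rho')=\frac1t\,e^{-(\rho+\rho')/t}\,I_\nu\Big(\frac{2\sqrt{\rho\rho'}}t\Big).$$
A boundary source at the origin creates $\chi_0(u,\rho)=u^{-\alpha}\rho^{\nu/2}e^{-\rho/u}$. Indeed, integrating the corresponding $\phi$ with measure $p^{\Delta-\nu/2-1}dp/\Gamma(\Delta)$ gives the bulk-to-boundary propagator $[z/(uv+y^2+z^2)]^\Delta$. At degree $m$ in $F$, the same integral gives $v^{m(h-1)-\Delta}\mathcal N_m$ on the boundary, where
$$\mathcal N_m=\frac{\Gamma(\Delta-m(h-1))}{\Gamma(\Delta)} .$$
Divergences at $p\to0$ are polynomial in $v$. They belong to $[\mathcal O\mathcal O]$ and are removed by continuation in $\Delta$.

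We now iterate (2.6) and read off the coefficient of $\rho^{\nu/2}$ at $u=1$:
$$
v^\Delta\langle\mathcal O\mathcal O\rangle=\sum_{q\ge0}(-1)^q\sum_{\mathcal P_i,\,\delta_i}\mathcal N_m\,v^{m(h-1)}\!\!\int\limits_{0<t_1<\dots<t_q<1}\!\!\mathcal A(t)\prod_{i=1}^q b_{\mathcal P_i}\mathcal P_i(t_i)\,dt_i ,\tag{2.8}
$$
$$
\mathcal A=\frac1{\Gamma(\alpha)}\int\prod_{i=1}^q\rho_i^{w_i-1}d\rho_i\;\chi_0(1-t_q,\rho_q)\prod_{i=1}^{q-1}K^{\nu+2\delta_i}_{t_{i+1}-t_i}(\rho_{i+1},\rho_i)\;\chi_0(t_1,\rho_1).\tag{2.9}
$$
Here $m$ is the total degree and $\delta_i$ labels the channel after the $i$-th vertex, with $\delta_0=\delta_q=0$. Each $b_{\mathcal P_i}$ stands for the corresponding matrix element. The integrand of (2.9) is positive when all indices exceed $-1$.

### 2.3 Evaluating the series

Put $\rho_i=x_it_i(1-t_i)$, which is the oscillator frame of conformal quantum mechanics [13]. Define
$$r_i=\frac{t_i(1-t_{i+1})}{t_{i+1}(1-t_i)},\qquad f^\nu_k(x)=\sqrt{\frac{k!}{\Gamma(k+\nu+1)}}\;x^{\nu/2}e^{-x/2}L_k^\nu(x).$$
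The Hille–Hardy formula for Laguerre polynomials gives
$$K^\nu_{t_2-t_1}=\frac{e^{x_2(t_2-\frac12)-x_1(t_1-\frac12)}}{\sqrt{t_1(1-t_1)t_2(1-t_2)}}\sum_{k\ge0}f_k^\nu(x_2)f_k^\nu(x_1)\,r_1^{k+(\nu+1)/2}.$$
The exponential prefactors cancel along the chain (2.9). The two factors $\chi_0$ supply $f_0^\nu$ at each end, together with $\prod r_i^{-\alpha/2}$. With $k_0=k_q=0$, this leaves
$$
\mathcal A=\prod_{i=1}^q[t_i(1-t_i)]^{w_i-1}\sum_{k_i\ge0}\;\prod_{i=1}^{q-1}r_i^{k_i+\delta_i}\;\prod_{i=1}^q\int_0^\infty\!dx\,f^{\nu+2\delta_i}_{k_i}\,x^{w_i-1}f^{\nu+2\delta_{i-1}}_{k_{i-1}} .\tag{2.10}
$$
This holds in any $d$.

The time integrals can also be done whenever all the numbers $w_i-1+\delta_{i-1}-\delta_i$ are non-negative integers. This is automatic for a single channel in even $d$. After $\pi$ is inserted we need only the moments of $\mathcal A$, and these are
$$
\boxed{\;M\equiv\!\!\int\limits_{t_1<\dots<t_q}\!\!\mathcal A\,\prod_i t_i^{l_i}dt_i=\sum_{k_1,\dots,k_{q-1}}\;\prod_{i=1}^q\frac{n_i!\,(\alpha_i)_{n_i}\,\Gamma(N_i+k_i)}{k_i!\,(\alpha_i)_{k_i}\,\Gamma(N_i+n_i+1)}\;}\tag{2.11}
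$$
where $0\le k_i\le n_i$, $k_0=k_q=0$, and
$$\alpha_i=\alpha+2\delta_i,\qquad N_i=\delta_i+\sum_{j\le i}(w_j+l_j),\qquad n_i=k_{i-1}+w_i-1+\delta_{i-1}-\delta_i .$$

To prove (2.11), write the solution after $i$ vertices as $u^{N_i-\alpha_i}\rho^{(\alpha_i-1)/2}e^{-\rho/u}Q_i(x)$ with $x=\rho/u$. Then (2.6) gives
$$\big(N_i+x\partial_x-x\partial_x^2-\alpha_i\partial_x\big)Q_i=x^{w_i-1+\delta_{i-1}-\delta_i}Q_{i-1},\qquad Q_0=1 .$$
Free evolution preserves polynomials in $x$, so the iteration selects the polynomial solution. The operator on the left sends $x^k$ to $(N_i+k)x^k-k(k+\alpha_i-1)x^{k-1}$. Solving downward from the top degree, the coefficient of $x^{k_i}$ in the preimage of $x^{n_i}$ is the $i$-th factor of (2.11). Finally, $M=Q_q(0)$.

As a first check, $q=1$ in (2.10) gives $C_T=-\Delta B(h+1,h+1)$. In $d=4$ this is the Ward identity value $p_T=f_0\Delta/120$.

## 3 Exchange interactions

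In this section $\mathcal L_{\rm loc}=0$.

### 3.1 The exchanged channels

Take $S_{\rm grav}$ to be Einstein–Gauss–Bonnet gravity. Its coupling $\gamma$ is defined in (A.1) in such a way that $C_T$ does not depend on it. Appendix A shows that $\phi W^2$ mixes $\phi$ with a single graviton polarization. To all orders in $F$ the result is a two-channel problem, with
$$
\delta_T=\frac{d-2-\Delta}2,\qquad b_F=\begin{pmatrix}1&g\\ g&\kappa\end{pmatrix},\qquad
\begin{aligned}g^2&=128\pi G\,d^2(d-1)(d-2)\,a_W^2,\\ \kappa&=1+4d(d-3)\gamma,\end{aligned}\tag{3.1}
$$
and no other $b_{\mathcal P}$. Equations (2.8)–(2.10) therefore give the effect of $\phi W^2$ on every minimal-twist operator.

The number $\kappa$ is the scalar-channel conformal collider coefficient [14], whose appearance in near-lightcone graviton propagation is known [10]. Positivity of time delays requires $b_F\ge0$, that is, $g^2\le\kappa$. In $d=3$ this reads $\sqrt{8\pi G}\,|a_W|\le1/(12\sqrt2)$. This is the bound of [15], and it checks the normalization of $g$.

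Appendix B shows that at order $F^2$ the massive field acts as three channels,
$$
\delta_k=\frac{\Delta_V-2-\Delta}2+k,\qquad k=0,1,2 .\tag{3.2}
$$
Their off-diagonal couplings to $\phi$ are $g_V\sqrt{\omega_k}$, where $g_V^2=\frac14d^2(d-1)(d-2)a_V^2$. With $\nu_V=\Delta_V-h$, the weights are
$$
\omega_0=\frac{(d-2)\Delta_V(\Delta_V-1)}{4(d-1)\nu_V(\nu_V-1)},\quad
\omega_1=\frac{d\,\Delta_V(\Delta_V-d)}{2(d-1)(\nu_V^2-1)},\quad
\omega_2=\frac{(d-2)(\Delta_V-d)(\Delta_V-d+1)}{4(d-1)\nu_V(\nu_V+1)}.\tag{3.3}
$$
They are positive and sum to one. As $\Delta_V\to d$ only $\omega_0$ survives, and the graviton channel is recovered.

### 3.2 $[TT]_{0,\ell}$ at finite spin

The $q=2$ term of (2.8) gives
$$
\boxed{\;C_\ell=\frac{\Gamma(\Delta-d+2)}{\Gamma(\Delta)}\Big[\mathcal I_\ell(0)+g^2\,\mathcal I_\ell(\delta_T)+g_V^2\sum_{k=0}^2\omega_k\,\mathcal I_\ell(\delta_k)\Big]\;}\tag{3.4}
$$
where $\mathcal I_\ell(\delta)=\int_{s<t}(t-s)^{\ell-4}\mathcal A(s,t)$ with intermediate channel $\delta$. The first term is the minimally coupled value $C_\ell^{\min}$. Several massive fields contribute additively.

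The matrix elements in (2.10) follow from
$$\int_0^\infty x^{c-1}e^{-x}L^{\nu'}_k(x)\,dx=\frac{\Gamma(c)\,(\nu'+1-c)_k}{k!}.$$
With $\alpha'=\alpha+2\delta$ and $r=\frac{s(1-t)}{t(1-s)}$, we obtain
$$
\mathcal A(s,t)=\frac{\Gamma(\Delta+\delta+1)^2}{\Gamma(\alpha)\Gamma(\alpha')}\,[s(1-s)t(1-t)]^h\;r^\delta\,{}_2F_1(\delta-h,\delta-h;\alpha';r).\tag{3.5}
$$

Now let $\zeta=s(1-t)/(t-s)$, $w=\ell+d-2$ and $\epsilon=\delta+h+1$. By Pfaff's transformation, the integrand of $\mathcal I_\ell$ is the constant prefactor in (3.5) times
$$(t-s)^{w-2}\,\zeta^{\epsilon-1}\,{}_2F_1(\delta-h,\Delta+\delta+1;\alpha';-\zeta).$$
Insert the Mellin–Barnes representation of ${}_2F_1$. Each power of $\zeta$ gives a Dirichlet integral,
$$\int_{s<t}(t-s)^{w-2}\zeta^{\epsilon-1+\sigma}=\frac{\Gamma(\epsilon+\sigma)^2\,\Gamma(w-\epsilon-\sigma)}{\Gamma(w+\epsilon+\sigma)} .$$
Closing the contour to the right picks up poles at $\sigma=k$ and $\sigma=w-\epsilon+k$. Their residues fall off as $k^{-2}$, and they sum to
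$$
\begin{aligned}
\mathcal I_\ell(\delta)={}&\frac{\Gamma(\Delta+\delta+1)^2\,\Gamma(\epsilon)^2\,\Gamma(w-\epsilon)}{\Gamma(\alpha)\Gamma(\alpha')\Gamma(w+\epsilon)}\;{}_4F_3\!\left(\begin{matrix}\delta-h,\ \Delta+\delta+1,\ \epsilon,\ \epsilon\\ \alpha',\ w+\epsilon,\ 1+\epsilon-w\end{matrix};1\right)\\
&+\frac{\Gamma(\Delta+\delta+1)\Gamma(\ell-3)\Gamma(w+\nu)\Gamma(w)^2\Gamma(\epsilon-w)}{\Gamma(\alpha)\Gamma(\delta-h)\Gamma(\alpha'+w-\epsilon)\Gamma(2w)}\;{}_4F_3\!\left(\begin{matrix}\ell-3,\ w+\nu,\ w,\ w\\ \alpha'+w-\epsilon,\ 2w,\ 1+w-\epsilon\end{matrix};1\right).
\end{aligned}\tag{3.6}
$$
This has the familiar form of an $SL(2)$ crossing kernel [16]. The poles at integer $w-\epsilon$ cancel between the two lines. When $h-\delta$ is a non-negative integer, the ${}_2F_1$ is a polynomial. Then $\mathcal I_\ell$ is the first line alone, with the series cut off at $k=h-\delta$.

Two limits can be compared with earlier work. In $d=4$, writing $x=\ell(\ell+3)$,
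$$
C_\ell^{\min}=\frac{4\Delta}{\Delta-2}\,\frac{\Gamma(\ell-1)}{\Gamma(\ell+5)}\,\frac{x(x-10)\Delta^2-(x^2-46x+72)\Delta+288}{(x-10)(x-18)} .\tag{3.7}
$$
Through (2.5), this is the formula of [2]. At large spin the integral localizes at $s\to0$, $t\to1$, so $\mathcal I_\ell(\delta)/\mathcal I_\ell(0)\propto\ell^{-2\delta}$. The leading relative correction then scales as $\ell^{\Delta-\Delta_V+2}$, which is the power found in [8].

For a new example, take a massless scalar in AdS$_5$, so that $d=\Delta=4$ and $\delta_T=-1$. The polynomial is $1+12\zeta+30\zeta^2+20\zeta^3$, and
$$\mathcal I_\ell(-1)=\frac{18(x+14)}{(x-4)(x-10)(x-18)},\qquad \mathcal I_\ell(0)=\frac{576}{(x-4)(x-10)(x-18)} .$$
With $a_V=0$, every even $\ell\ge4$ therefore has
$$
\frac{C_\ell}{C_\ell^{\min}}=1+\frac{g^2}{32}\,(\ell^2+3\ell+14).\tag{3.8}
$$

### 3.3 Minimal coupling is a lower bound

Suppose that $h-1<\Delta<\Delta_V+d$ for every exchanged field, counting the graviton as $\Delta_V=d$. The lower limit is the unitarity bound. The upper limit says that $\mathcal O$ lies below the two-particle threshold of $T$ and the exchanged operator.

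In this range $\alpha$, $\alpha'$ and $\epsilon$ are all positive. Every term in the series (3.5) is then non-negative, and the integral $\mathcal I_\ell$ converges. Since $\omega_k>0$,
$$
\frac{C_\ell}{C_\ell^{\min}}\ge1\qquad\text{for every even }\ell\ge4 .\tag{3.9}
$$
Equality at any single spin forces all the exchange couplings to vanish. In particular, different exchanges cannot cancel one another.

The same integral shows that $(C_\ell-C_\ell^{\min})/\mathcal N_2$ is the $(\ell-4)$-th moment of a positive measure in $t-s\in[0,1]$. It is therefore decreasing and log-convex in $\ell$.

There is also an upper bound. The function $I_\nu(x)$ decreases with $\nu$ for $\nu\ge0$. By (2.9), $\mathcal I_\ell(\delta)\le\mathcal I_\ell(0)$ whenever $\nu,\delta\ge0$. Hence if $h\le\Delta\le\Delta_V-2$, the field $V$ raises the ratio (3.9) by at most $g_V^2$, uniformly in spin.

### 3.4 $[T^3]$ depends on the purely gravitational action

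The parameter $\kappa$ does not appear in (3.4). It first enters at $m=3$, where the wave can act on the intermediate graviton. With $a_V=0$,
$$
C_{T^3}=-\mathcal N_3\Big[M_{0,0}+g^2\big(M_{\delta_T,0}+M_{0,\delta_T}\big)+g^2\kappa\,M_{\delta_T,\delta_T}\Big],\tag{3.10}
$$
where $M_{\delta_1,\delta_2}$ is the time integral of (2.9) with the indicated channels.

For $h-1<\Delta<2d$ these integrals converge and are strictly positive. Therefore $\partial C_{T^3}/\partial\gamma\neq0$ whenever $d\ge4$ and $a_W\ne0$. The derivative is taken at fixed $C_T$, $\Delta$ and $\langle TT\mathcal O\rangle$.

At $d=\Delta=4$ the finite sum (2.11) applies. It gives
$$\big(M_{0,0},\;M_{-1,0}=M_{0,-1},\;M_{-1,-1}\big)=\frac{(672,\;762,\;867)}{14300},$$
so that
$$
\frac{C_{T^3}}{C_{T^3}^{\min}}=1+g^2\,\frac{508+289\,\kappa}{224},\qquad\kappa=1+16\gamma .\tag{3.11}
$$
The value of $M_{0,0}$ reproduces the minimally coupled coefficient in [8].

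The diagrammatic argument in [8] for independence of $S_{\rm grav}$ concerns diagrams with an unbroken $\phi$ line. Equation (3.10) shows that this restriction is necessary once $m\ge3$.

## 4 Local interactions

We now set $a_W=a_V=0$ and allow any $\mathcal L_{\rm loc}$ and any $S_{\rm grav}$.

### 4.1 One constant per primary

*Every $\mathcal L_{\rm loc}$ leads to a single-channel potential of the form (2.7), after a field redefinition that leaves the boundary correlator unchanged.*

To show this, write $\phi=z^he^{-pv}\chi(u,\rho,\vec y)$. Each interaction contains a factor of $F$. We can therefore use the equation of motion repeatedly to remove $u$-derivatives of $\chi$ from the interaction terms. The result is
$$\big(\partial_u-\partial_y^2/4p+H_\nu+U\big)\chi=0 .$$
At each degree, $U$ is a differential operator in $\rho$ and $\vec y$ whose coefficients are polynomials in $F,F',\dots$. This first-order form is unique, so it inherits the symmetries of section 2.1.

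Transverse translations and the Galilean boosts $u\partial_y+2py$ imply that $U$ commutes with $\partial_y$ and $y$. It therefore acts on $\rho$ only. The scaling symmetry fixes the factor $p^{-m(h-1)}$ at degree $m$.

For $f=u+\xi$, the map (2.3) acts as $\delta F=\xi F'+(h+1)\xi'F$. On $\chi$ it acts as $\xi\partial_u+\xi'\rho\partial_\rho+\frac12\xi''\rho$, up to terms that commute with $U$. Covariance requires
$$\delta_FU=\xi\,\partial_uU+\xi'U+\big[\xi'\rho\partial_\rho+\tfrac12\xi''\rho,\;U\big].$$

Let $\mathsf w$ and $\mathsf k$ be the derivations of polynomials in $F,F',\dots$ defined by
$$\mathsf wF^{(j)}=(h+1+j)F^{(j)},\qquad \mathsf kF^{(j)}=j(d+1+j)F^{(j-1)} .$$
The primaries $\mathcal P$ are the polynomials annihilated by $\mathsf k$. Define
$$\mathcal W=\mathsf w-[\rho\partial_\rho,\,\cdot\,],\qquad \mathcal K=\mathsf k-[\rho,\,\cdot\,],\qquad \mathcal D=\partial_u+[H_\nu,\,\cdot\,].$$
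From $[\mathsf k,\partial_u]=2\mathsf w$ and $[\rho,H_\nu]=2\rho\partial_\rho+1$, we get $[\mathcal K,\mathcal D]=2\mathcal W$. The covariance conditions for $\xi=u$ and $\xi=u^2$ are
$$\mathcal WU=U,\qquad\mathcal KU=0 .$$

Suppose $U$ has the form (2.7) below degree $m$. Every polynomial of degree $m$ is a unique sum of derivatives of primaries. Moving those derivatives onto the operators, we can write the degree-$m$ part as
$$U_m=\sum_{\mathcal P}\mathcal P\,O_{\mathcal P}+\mathcal D\Lambda,\qquad \mathcal W\Lambda=0,$$
with $O_{\mathcal P}$ acting on $\rho$. The condition $\mathcal KU_m=0$ becomes
$$\sum_{\mathcal P}\mathcal P\,[\rho,O_{\mathcal P}]=\mathcal D(\mathcal K\Lambda).$$
If $\mathcal K\Lambda\ne0$, the right side contains a descendant, produced by $\partial_u$ acting on the highest-level term. The left side contains none. Hence $\mathcal K\Lambda=0$ and $[\rho,O_{\mathcal P}]=0$. So $O_{\mathcal P}$ is a function of $\rho$, and $\mathcal WU=U$ forces $O_{\mathcal P}\propto\rho^{w-1}$.

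The redefinition $\chi\to(1-\Lambda)\chi$ removes $\mathcal D\Lambda$ and otherwise changes only higher degrees. It preserves covariance, because $\mathcal W\Lambda=\mathcal K\Lambda=0$. It also preserves the source and the response, because $\mathcal W\Lambda=0$ means that $\Lambda$ raises powers of $\rho$ by at least $h+1$. This completes the induction.

The Ward identity fixes $b_F=1$. All the model dependence is therefore contained in the constants $b_{\mathcal P}$ with $m\ge2$.

### 4.2 Explicit OPE coefficients

The $q=1$ term of (2.8) has exactly the form of a block in (2.4). So $b_{\mathcal P}$ shifts $C_{\mathcal P}$ by
$$
\delta C_{\mathcal P}=-b_{\mathcal P}\,\frac{\Gamma(\Delta-m(h-1))\,\Gamma(\Delta-h+w)}{\Gamma(\Delta)\,\Gamma(\Delta-h+1)}\,B(w,w),\tag{4.1}
$$
and shifts no other coefficient of degree $m$ or lower. Its effect at higher degree is given by (2.8). In even $d$ each term is a finite sum (2.11), to all orders in the couplings.

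As an example, take the vertices $\frac12\sum_{i=1}^5a_iI_i$ of [8], each of the form $\nabla\nabla\phi\,\nabla\nabla\phi\,WW$. By the counting rule, all four derivatives must be $\nabla_v$ and must be contracted with $WW$. This leaves only
$$I_1=\nabla_m\nabla^n\phi\,\nabla_p\nabla^q\phi\,W^{imjp}W_{injq},\qquad I_2=J^{\mu\nu}J_{\mu\nu}.$$
By (2.2), both equal $4d^2(d-1)(d-2)\,z^{2d+4}F^2(\partial_v^2\phi)^2$. In any dimension, the only new constant is therefore
$$
b_{F^2}=d^2(d-1)(d-2)\,(a_1+a_2).\tag{4.2}
$$

In $d=4$, (2.11) with $(w_1,w_2)=(3,6)$ gives
$$M=\frac{(\Delta-1)_5\,(13\Delta^2+53\Delta+84)}{2162160}.$$
The opposite ordering gives the same value, by $t\to1-t$. Together with (4.1), this yields
$$
\delta p_{T^2}=-(a_1+a_2)f_0^2\,\frac{(\Delta)_4}{462(\Delta-2)},\qquad
\delta p_{T^3}=-(a_1+a_2)f_0^3\,\frac{(\Delta)_4(13\Delta^2+53\Delta+84)}{720720(\Delta-2)(\Delta-3)} .
$$
Both agree with the black hole computation of [8].

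### 4.3 All coefficients can be varied independently

We next show that for $d\ge4$ every $b_{\mathcal P}$ with $m\geq2$ and even spin is generated by a covariant vertex.

For a null vector $\xi$, let $E^\mu{}_\nu=W^\mu{}_{\alpha\nu\beta}\xi^\alpha\xi^\beta$ be the tidal matrix. In $\mathcal P$, replace each $F^{(j)}$ by $(\xi\cdot\nabla)^jE$, in any order, and take the matrix trace. The result has degree $\ell$ in $\xi$, so it defines a symmetric traceless tensor $\mathcal T_{\mathcal P}$. Consider the vertex
$$\mathcal T_{\mathcal P}^{\mu_1\dots\mu_\ell}\,\phi\,\nabla_{\mu_1}\cdots\nabla_{\mu_\ell}\phi .\tag{4.3}$$

At its lowest degree $m$, the trace can be evaluated along a null geodesic of pure AdS with affine parameter $\lambda$. There $du/d\lambda=Pz^2$, with $P=2\,\xi\cdot\partial_v$ constant. Since $z$ is linear in $u$, the map $u(\lambda)$ is Möbius.

The trace reduces to the screen space $\xi^\perp/\xi$. In a parallel frame on that space, (2.2) gives
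$$E_{ab}\propto e_{ab}\,P^2z^{d+2}F=e_{ab}\,P^{1-h}\Big(\frac{du}{d\lambda}\Big)^{h+1}F .$$
This is the $SL(2)$ transform of $F$. Because $\mathcal P$ is primary,
$$\mathcal T_{\mathcal P}(\xi)\propto\operatorname{tr}(e^m)\,P^\ell z^{2w}\,\mathcal P(u).$$
So (4.3) reduces to a multiple of $z^{2w}\mathcal P\,\phi\,\partial_v^\ell\phi$, which is the term $b_{\mathcal P}$ of (2.7). The multiple is nonzero for $d\ge4$, since $\operatorname{tr}e^m\propto(d-2)^m+(-1)^m(d-2)$.

By (4.1), the map from these vertices to OPE coefficients is triangular in $m$, with nonzero diagonal at generic $\Delta$. Working upward in $m$, any finite set of even-spin coefficients with $m\ge2$ can be given arbitrary values. Bulk locality and covariance alone imply no relation among them.

### 4.4 Zeros at negative integer $\Delta$

Universality returns at special dimensions. Let $d$ be even, and consider a term of (2.11) whose $i_0$-th vertex has weight $w$. Its dependence on $\alpha$ is
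$$
\prod_{i=1}^q\frac{(\alpha)_{n_i}}{(\alpha)_{k_i}}=(\alpha)_{n_{i_0}}\prod_{i<i_0}\frac{(\alpha)_{n_i}}{(\alpha)_{k_i}}\prod_{i>i_0}\frac{(\alpha)_{n_i}}{(\alpha)_{k_{i-1}}} .
$$
Every ratio on the right is a polynomial, because $n_i\ge k_i$ and $n_i\ge k_{i-1}$. Also $n_{i_0}\ge w-1$. The term is therefore divisible by $(\alpha)_{w-1}$.

The prefactor $\mathcal N_m$ is finite at negative $\Delta$. Every non-minimal vertex has $w\ge d+2$. Hence, for all $m$, all spins and all $\mathcal L_{\rm loc}$,
$$
\boxed{\;C_{\mathcal P}=C_{\mathcal P}^{\min}\qquad\text{at}\quad\Delta=-1,-2,\dots,-\tfrac d2-1\;}\tag{4.4}
$$
The list cannot be extended, since by (4.1) $b_{F^2}$ contributes at every lower integer. In $d=4$, (4.4) proves the zeros observed in [8] and extends them to all operators and all local vertices.

The mechanism is a truncation. Expanding $\chi=\rho^{\nu/2}\sum_k\psi_k(u)\rho^k$ in (2.6) gives
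$$
\partial_u\psi_k=(k+1)(k+\alpha)\,\psi_{k+1}-\sum_{\mathcal P}b_{\mathcal P}\,p^{-m(h-1)}\,\mathcal P\,\psi_{k-w+1}.\tag{4.5}
$$
At $\alpha=-N$ this system closes on $\psi_0,\dots,\psi_N$. For minimal coupling, this is the truncation by which Huang derived the null-state equations [6,7].

Equation (4.5) shows that the truncation survives every local interaction, at the same values of $\Delta$. A primary enters only if $w\le N+1$. In $d=4$, the minimal-twist equations at $\Delta=-1,-2,-3$ are therefore uncorrected. At $\Delta=-4$ only $b_{F^2}$ enters. Eliminating $\psi_1,\dots,\psi_5$ gives
$$\partial_u^6\psi_0+(\text{terms linear in }F)+1600\,(1-9b_{F^2})\,p^{-2}F^2\psi_0=0 .$$
The full effect of $\mathcal L_{\rm loc}$ on eq. (29) of [6] is thus to replace $100\mu^2$ by $100(1-9b_{F^2})\mu^2$.

## 5 Discussion

For the interactions (1.1), the model dependence of the minimal-twist sector is described by the data of a conformal quantum mechanics. Exchanged fields supply channels, and local vertices supply one potential for each primary. The two behave differently. Exchanges below threshold move every $[TT]_{0,\ell}$ coefficient in the same direction. Local vertices can move the coefficients independently.

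The analysis has several limits. It is restricted to leading order in large $C_T$. Massive spin-two exchange was treated only for $m=2$, since higher $m$ requires the non-minimal couplings of $V$ to gravity. For $m\ge3$, when the integrality condition above (2.11) fails, the answer remains a time integral of the series (2.10). In $d=3$, the construction of section 4.3 covers only even $m$. We did not treat mixed-symmetry or higher-spin exchange.

The positivity in section 3.3 used little beyond the positive weight of each channel, so we expect it to extend to general exchanges, although we have not shown this. If it does, then in a theory whose local vertices arise from integrating out heavy fields, the constants $b_{\mathcal P}$ with $m=2$ would obey sign and moment inequalities. It would also be interesting to compute the $b_{\mathcal P}$ from string propagation on (2.1). That would give the gap dependence of this sector in $\mathcal N=4$ super-Yang–Mills.

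## Appendix A: The graviton channel

Let $n=d-2$ and $\mathcal R^{\kappa\lambda}_{\alpha\beta}=R^{\kappa\lambda}_{\alpha\beta}+\delta^{\kappa\lambda}_{\alpha\beta}$. To linear order in fluctuations about (2.1), the field equations are
$$
(\Box-\Delta(\Delta-d))\phi=a_WW^2,\qquad
G^\mu_\nu-\tfrac12d(d-1)\delta^\mu_\nu-\tfrac\gamma8\,\delta^{\mu\alpha\beta\rho\sigma}_{\nu\kappa\lambda\tau\omega}\,\mathcal R^{\kappa\lambda}_{\alpha\beta}\mathcal R^{\tau\omega}_{\rho\sigma}=64\pi G\,a_WJ^\mu_\nu .\tag{A.1}
$$
The source is traceless. By (2.2), its frame components obey
$$
J_{v\mu}=0,\qquad J_{ab}=-2d(d-1)e_{ab}\,j,\qquad J_{yy}=2d\,j,\qquad j\equiv z^{d+2}F\,\partial_v^2\phi .\tag{A.2}
$$

Galilean invariance fixes the $\vec y$ dependence of the correlator. It therefore suffices to consider fluctuations that are independent of $\vec y$ and rotationally invariant. For $p\neq0$ we use lightcone gauge $\delta g_{v\mu}=0$ (see [17] for pure AdS):
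$$\hat g\equiv z^2ds^2=du\,dv+(z^dF+B)\,du^2+2A\,du\,dz+(1+2\eta)\,dz^2+(1+2\sigma)\,d\vec y^{\,2}.$$

The only background component of $\mathcal R$ is $\mathcal R^{vb}_{ua}=2W_{uaub}$. By antisymmetry, the Gauss–Bonnet term does not contribute to equations with a lower $v$ index. Neither does $J$. For $\mu=v,z$ those equations read $\hat R_{v\mu}-(d-1)\hat\Gamma^z_{v\mu}/z=0$, and they give
$$
\eta=-n\sigma,\qquad\partial_vA=-\partial_z\eta+(d-1)\,\eta/z .\tag{A.3}
$$

For a warped product, $R^y_y=-\Box(\sigma-\ln z)$, with no sum on $y$. By (A.3) the volume element is unperturbed, and
$$(\delta\Box)\ln z=-2z\partial_z\eta+2d\,\eta-2z\partial_vA=2\eta .$$
Hence $\delta R^y_y=-(\Box+2n)\sigma$, exactly in $F$.

In the transverse components of the Gauss–Bonnet term, antisymmetry selects $\delta\mathcal R^{uc}_{vc}=-2z^2\partial_v^2\eta_c$, where $\eta_z=\eta$ and $\eta_y=\sigma$. The $bb$ component is
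$$8\gamma\,d(d-1)\,z^{d+2}F\,\partial_v^2{\sum}'e_{aa}\eta_c ,$$
where the sum runs over distinct $a,c$, both different from $b$. That sum equals $2e_{bb}\eta_b+n\sigma$. Passing to the Ricci form of the equation subtracts the transverse trace. For $b=y$ this leaves $2(d-3)\sigma/(d-1)$.

Finally,
$$\delta(W^2)=8W^{vavb}\,\delta W_{vavb}=-16\,d(d-1)n\,z^{d+2}F\,\partial_v^2\sigma .$$
Write $\Box=\Box_0-4z^{d+2}F\partial_v^2$, with $\Box_0$ the pure AdS Laplacian. The two equations are
$$
\begin{aligned}
(\Box_0-\Delta(\Delta-d))\,\phi&=4z^{d+2}F\,\partial_v^2\big[\phi-4d(d-1)n\,a_W\,\sigma\big],\\
(\Box_0+2n)\,\sigma&=4z^{d+2}F\,\partial_v^2\big[\kappa\,\sigma-32\pi G\,d\,a_W\,\phi\big].
\end{aligned}\tag{A.4}
$$
Rescaling $\sigma$ makes the mixing matrix symmetric, and $g^2$ is the product of the off-diagonal entries.

The operator $\Box_0+2n$ allows the falloffs $z^{d-2}$ and $z^2$. A normalizable graviton has $\delta\hat g_{vv}\sim z^d$ in Fefferman–Graham gauge. Transforming it to lightcone gauge, as in appendix B, gives $\sigma\sim z^{d-2}$ times a series in $z^2$. The channel therefore has dimension $d-2$, which establishes (3.1).

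## Appendix B: The massive spin-two channels

At order $F^2$ the field $V$ propagates in pure AdS. The source $J$ is conserved and traceless. The Fierz–Pauli equations then make $V$ transverse and traceless, with
$$LV=M^2V+a_VJ,\qquad L=\nabla^2+2,\qquad M^2=\Delta_V(\Delta_V-d).$$
In frame components, transversality reads $z\partial^AV_{AB}=(d+1)V_{zB}$. Using it,
$$
(LV)_{AB}=\Box_0V_{AB}+(d+1)(\delta_{Az}V_{zB}+\delta_{Bz}V_{zA})-2z(\partial_AV_{zB}+\partial_BV_{zA})+2g_{AB}V_{zz}.\tag{B.1}
$$

Let $\theta=z\partial_z$ and $Q=4z^2\partial_u\partial_v$. Then $\Box_0=\theta(\theta-d)+Q$ and $[\Box_0,\theta]=-2Q$. Parametrize
$$V_{vv}=z^2\partial_v^2X,\qquad V_{vz}=z\partial_vY,\qquad V_{zz}=Z,\qquad V_{yy}=S,$$
and define
$$\Xi=Y-(\theta+1)X,\qquad\Sigma=S+2\Xi+\theta X .$$
A prime denotes the same quantity built from $LV$. Equation (B.1) gives
$$X'=(\Box_0-2d)X-4\Xi,\qquad Y'=\Box_0Y-2Z,\qquad S'=\Box_0S+2Z .$$
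Tracelessness and the $v$ component of transversality give
$$Z+nS=QX+2(\theta-d)Y .$$
Eliminating $Z$, we find
$$
\Xi'+4X'=(\Box_0-4)\Xi+2n\Sigma-2dX,\qquad\Sigma'+4X'=(\Box_0+2n)\Sigma .\tag{B.2}
$$

By (A.2), the field equations are $X'=M^2X$, $\Xi'=M^2\Xi$ and $\Sigma'=M^2\Sigma+a_VJ_{yy}$. With $x=\Box_0-M^2$, they become a system with constant coefficients:
$$
(x-2d)X=4\Xi,\qquad(x-4)\Xi+2n\Sigma=(2d+4M^2)X,\qquad(x+2n)\Sigma-4M^2X=a_VJ_{yy}.\tag{B.3}
$$
Its solution is
$$\Sigma=\frac{x^2-(2d+4)x-16M^2}{D}\,a_VJ_{yy},\qquad X=-\frac{8n}D\,a_VJ_{yy},\qquad D=x\big[(x-4)^2-16\nu_V^2\big].$$

Since $J$ is conserved, we may subtract $\nabla_A\xi_B+\nabla_B\xi_A$ from $V$ inside $\int V\cdot J$. Choose
$$\xi_v=\tfrac12z\partial_vX,\qquad\xi_z=\Xi+\tfrac12\theta X .$$
This sets $V_{vv}=V_{vz}=0$, $V_{yy}=\Sigma$ and $V_{zz}=X'-n\Sigma$. Therefore
$$\int V\cdot J=n(d-1)\int J_{yy}\Big(\Sigma-\frac{M^2X}{d-1}\Big).$$
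The on-shell action $\frac12a_V\int V\cdot J$ is then
$$
8g_V^2\int j\;\frac{x^2-(2d+4)x-\frac{8d}{d-1}M^2}{x\,[(x-4)^2-16\nu_V^2]}\;j=8g_V^2\sum_{k=0}^2\omega_k\int j\,\frac1{\Box_0-\Delta_k(\Delta_k-d)}\,j ,\tag{B.4}
$$
where $\Delta_k=\Delta_V-2+2k$. The poles lie at $x=4-4\nu_V$, $0$ and $4+4\nu_V$, and their residues are (3.3).

A normalizable $V$ has $X$, $\Xi$ and $\Sigma$ equal to $z^{\Delta_V-2}$ times series in $z^2$. This selects the falloffs $z^{\Delta_k}$ rather than their shadows. The partial fraction expansion has no polynomial part, so there are no contact terms, and (3.4) holds down to $\ell=4$.

The right side of (B.4) is also what one obtains by integrating out three canonical scalars $\sigma_k$, of dimensions $\Delta_k$, with couplings $4g_V\sqrt{\omega_k}\,\sigma_k\,j$. These are the channels (3.2).
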